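\documentclass{amsart}

\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{tikz-cd}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\twocat}[1]{\underline{\mathbf{#1}}}
\newcommand{\del}{\partial}
\newcommand{\iso}{\cong}
\renewcommand{\subset}{\subseteq}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\HO}{\mathrm{HO}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{A combinatorial proof of the higher Whitehead theorem for quasicategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Arlin's theorem that the 2-functor $\HO$ from quasicategories to prederivators reflects equivalences. The main step is to show that an inner fibration with the right lifting property against inclusions of finite posets is a trivial fibration. This follows by induction from a retraction obtained by deleting five simplices from $\Delta^{n+1}$. The proof uses no mapping spaces, homotopy groups, subdivision or localization, and it applies to quasicategories of any size and to prederivators defined only on finite posets.
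\end{abstract}

\maketitle

\section{Introduction}

A quasicategory $Q$ has a homotopy category $\Ho(Q)$, which forgets too much to tell whether a map is an equivalence. One keeps more information, while staying within ordinary category theory, by recording the homotopy category $\Ho(Q^J)$ of diagrams of each shape $J$. These categories form the prederivator $\HO(Q)$. The higher Whitehead theorem of Arlin \cite{arlin} says that this is enough: if $\HO(f)$ is an equivalence, then so is $f$, even when $J$ ranges only over homotopy finite categories.

Arlin's proof reduces the theorem to a statement about spaces. It uses Joyal's characterization of equivalences as the fully faithful and essentially surjective maps, and then studies the fundamental groupoids of mapping spaces through diagrams of shape $[1]$, $[1]\times[1]$ and $[1]\times[2]$. It concludes with Thomason's theorem \cite{thomason} and the result of \cite{tori}, proved by computing homotopy groups of iterated free loop spaces, that tori detect equivalences in the 2-category of spaces.

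Later work allows this route to be shortened. Arlin and Christensen \cite{AC} replace the tori by spheres, using a simpler argument suggested by Raptis. The study of mapping spaces can be replaced by the theorem that $f$ is an equivalence whenever $f^{\Delta^1}$ induces a homotopy equivalence of maximal Kan complexes \cite[Tag 01HG]{kerodon}. Together with McCord's finite models of spheres \cite{mccord}, these results give the shortest proof that we know how to assemble from the literature. That proof still needs one recognition theorem for equivalences of quasicategories, a second for equivalences of spaces, and a passage between spaces and categories.

We use none of these. Instead we replace $f$ by an isofibration and solve the lifting problems for $\del\Delta^n\subset\Delta^n$ directly. The prederivator solves lifting problems for inclusions of categories, so the only obstacle is that $\del\Delta^n$ is not the nerve of a category when $n\geq2$. Filling an inner horn lets us lower $n$ by one, at the price of joining two extra points to both sides of the inclusion. After $n-1$ such steps, both sides are finite posets.

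\subsection*{Summary of Results}

\emph{First result:} Proposition \ref{posets} says that an inner fibration which lifts against all inclusions of finite posets is a trivial fibration. This is the new ingredient. Correcting one face of a simplex by filling a horn one dimension higher is a familiar device, but we have not seen this consequence of it in the literature.

\emph{Second result:} Theorem \ref{whitehead} says that $f$ is an equivalence if $\Ho(f^P)$ is an equivalence for every finite poset $P$. It contains the Whitehead theorem of \cite{arlin} in full, as Corollary \ref{conservative}. The restriction to posets could also be obtained by the shortened route above; our contribution is the proof. Its only outside inputs are three basic facts about fibrations, stated in Section \ref{section:background}.

\emph{Complements:} The paper \cite{arlin} also contains two embedding theorems, which are independent of the Whitehead theorem. Section \ref{section:embeddings} gives condensed proofs of them. The ideas there are Arlin's, and the second proof relies, as the original does, on Joyal's delocalization theorem.

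\emph{Conventions:} We identify categories, and in particular posets, with their nerves. An \emph{inclusion} of posets is an injective order-preserving map, not necessarily full. The empty poset counts as finite. Quasicategories may be large, that is, small in a larger universe, unless we say otherwise.

\section{Background on quasicategories and prederivators}\label{section:background}

Here we fix terminology and list the facts that the main proof takes for granted.

\begin{definition}
A map $f:Q\to R$ of simplicial sets \emph{lifts against} an inclusion $A\subset B$ if, whenever $a:A\to Q$ and $b:B\to R$ satisfy $fa=b|_A$, some $c:B\to Q$ satisfies $c|_A=a$ and $fc=b$. It is an \emph{inner fibration} if it lifts against $\Lambda^n_k\subset\Delta^n$ for $0<k<n$, and a \emph{trivial fibration} if it lifts against $\del\Delta^n\subset\Delta^n$ for $n\geq0$. We call $Q$ a \emph{quasicategory} if $Q\to\Delta^0$ is an inner fibration.
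\end{definition}

The inclusions against which a given map lifts are closed under composition, pushout and retracts.

The homotopy category $\Ho(Q)$ of a quasicategory has the vertices of $Q$ as objects and classes $[e]$ of edges as morphisms. Here $[e]=[e']$ exactly when some 2-simplex has $d_2=e$, $d_1=e'$ and $d_0$ degenerate. An edge is \emph{invertible} if its class is. An \emph{isofibration} is an inner fibration $f$ of quasicategories such that every invertible edge ending at $f(q)$ lifts to an invertible edge ending at $q$. A map $f:Q\to R$ of quasicategories is an \emph{equivalence} if some $g:R\to Q$ admits isomorphisms $gf\iso\id$ in $\Ho(Q^Q)$ and $fg\iso\id$ in $\Ho(R^R)$.

We need the following facts from Joyal's theory \cite{joyal}.

\begin{enumerate}[(Q1)]
\item Let $S$ be a simplicial set. If $f:Q\to R$ is an inner fibration, so is $f^S:Q^S\to R^S$ \cite[Corollary 2.3.2.5]{htt}. If $f$ is an equivalence of quasicategories, then $\Ho(f^S)$ is an equivalence of categories \cite[Tag 032X]{kerodon}.

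\item Every map of quasicategories factors as an equivalence followed by an isofibration \cite[Tag 02VM]{kerodon}.

\item (Homotopy extension and lifting \cite[Tag 01NY]{kerodon}.) Let $f:Q\to R$ be an isofibration and $A\subset B$ an inclusion of simplicial sets. Suppose that
\[h_0:(\Delta^1\times A)\cup(\{1\}\times B)\to Q\]
lies over $\beta:\Delta^1\times B\to R$. If the edges $h_0|_{\Delta^1\times\{v\}}$ for $v\in A_0$ and $\beta|_{\Delta^1\times\{v\}}$ for $v\in B_0$ are invertible, then $h_0$ extends to a map $h:\Delta^1\times B\to Q$ with $fh=\beta$.
\end{enumerate}

Recall also that a trivial fibration $f:Q\to R$ of quasicategories is an equivalence. Indeed, it lifts against all inclusions, so it has a section $g$. Lifting against $Q\times\del\Delta^1\subset Q\times E$, where $E$ is the free isomorphism, then gives $gf\iso\id$.

\begin{definition}
Let $\twocat{Dia}$ be either the 2-category $\twocat{Cat}$ of small categories or the 2-category $\twocat{HFin}$ of \emph{homotopy finite} categories, those with finitely many nondegenerate simplices. Prederivators, that is, 2-functors $\twocat{Dia}^\op\to\twocat{CAT}$, form a 2-category $\twocat{PDER}$ with pseudonatural transformations and modifications. Quasicategories form a 2-category $\twocat{QCAT}$ with hom-categories $\Ho(R^Q)$. The 2-functor $\HO:\twocat{QCAT}\to\twocat{PDER}$ is given by $\HO(Q)(J)=\Ho(Q^J)$.
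\end{definition}

Finally, $\star$ denotes the join of simplicial sets. It is associative, and $K\star(-)$ preserves unions and intersections of simplicial subsets. The join of posets $K$ and $L$ is the poset obtained by placing all of $K$ below all of $L$. Note that $\del\Delta^0=\emptyset$ and the two-element antichain $\del\Delta^1$ are posets.

\section{The basic retraction}

This section contains all the combinatorics that we need. Fix $n\geq2$. Write $\Delta^{n+1}=\Delta^1\star\Delta^{n-1}$, with the first factor on the vertices $0,1$ and the second on $2,\dots,n+1$. Let $d:\Delta^n\to\Delta^{n+1}$ skip the vertex $2$, and let $s:\Delta^{n+1}\to\Delta^n$ identify the vertices $1$ and $2$. Thus $sd=\id$.

Label each nondegenerate simplex of $\Delta^{n+1}$ by the set of vertices that it \emph{omits}. Let $Y\subset\Delta^{n+1}$ be obtained by deleting the five simplices with labels
\[\emptyset,\qquad\{2\},\qquad\{0\},\qquad\{1\},\qquad\{0,1\},\]
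together with their degeneracies. This family of labels is closed under taking subsets, so $Y$ is a simplicial subset.

\begin{lemma}\label{retraction}\leavevmode
\begin{enumerate}[(a)]
\item The union of $Y$ and $\del\Delta^1\star\Delta^{n-1}$ is $\Lambda^{n+1}_2$, and their intersection is $\del\Delta^1\star\del\Delta^{n-1}$.
\item The maps $d$ and $s$ exhibit $\del\Delta^n\subset\Delta^n$ as a retract of $Y\subset\Delta^{n+1}$:
\[\begin{tikzcd}
\del\Delta^n\ar[r]\ar[d,hook]&Y\ar[r]\ar[d,hook]&\del\Delta^n\ar[d,hook]\\
\Delta^n\ar[r,"d"]&\Delta^{n+1}\ar[r,"s"]&\Delta^n.
\end{tikzcd}\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Deleting only the first two of the five simplices gives $\Lambda^{n+1}_2$. A simplex lies in $\del\Delta^1\star\Delta^{n-1}$ when its label meets $\{0,1\}$. So this join contains the last three of the five and neither of the first two, which identifies the union. Those three are exactly its simplices that contain all of $2,\dots,n+1$, and deleting them leaves $\del\Delta^1\star\del\Delta^{n-1}$.

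(b) The simplices of $d(\del\Delta^n)$ have labels strictly containing $\{2\}$, and none of these was deleted. The simplices that $s$ maps onto $\Delta^n$ have labels $\emptyset$, $\{1\}$ and $\{2\}$, and all of these were deleted.
\end{proof}

We also need a standard observation about joins of horns.

\begin{lemma}\label{horns}
If $K$ is a finite poset and $0<k<m$, then every inner fibration lifts against $K\star\Lambda^m_k\subset K\star\Delta^m$.
\end{lemma}

\begin{proof}
The missing nondegenerate simplices come in pairs $\sigma\star\Delta^m$ and $\sigma\star d_k\Delta^m$, one pair for each possibly empty chain $\sigma$ in $K$. Adjoin the pairs in order of the number $j$ of elements of $\sigma$. Each step is a pushout of the inner horn inclusion $\Lambda^{j+m}_{j+k}\subset\Delta^{j+m}$.
\end{proof}

\section{Whitehead's theorem for quasicategories}\label{section:whitehead}

We can now establish the main theorem.

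\begin{thm}\label{whitehead}
Let $f:Q\to R$ be a map of quasicategories. If $\Ho(f^P):\Ho(Q^P)\to\Ho(R^P)$ is an equivalence of categories for every finite poset $P$, then $f$ is an equivalence.
\end{thm}

Arlin's statement is an immediate consequence.

\begin{cor}[\cite{arlin}]\label{conservative}
For either choice of $\twocat{Dia}$, the 2-functor $\HO:\twocat{QCAT}\to\twocat{PDER}$ reflects equivalences.
\end{cor}

\begin{proof}
Every finite poset $P$ belongs to $\twocat{Dia}$, and evaluation at $P$ is a 2-functor $\twocat{PDER}\to\twocat{CAT}$. So if $\HO(f)$ is an equivalence, then so is each $\Ho(f^P)$.
\end{proof}

The proof of Theorem \ref{whitehead} has two steps.
\begin{enumerate}[(1)]
\item An isofibration satisfying the hypothesis lifts against inclusions of finite posets (Lemma \ref{lifting}).
\item An inner fibration with this lifting property is a trivial fibration (Proposition \ref{posets}).
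\end{enumerate}

Step (1) is the usual argument that turns a lift up to homotopy into a strict lift. Compare \cite{DI} for Kan complexes, and the smothering functors of \cite{RV} for quasicategories.

\begin{lemma}\label{lifting}
Let $f:Q\to R$ be an isofibration and $A\subset B$ an inclusion of simplicial sets. If $\Ho(f^A)$ is fully faithful and $\Ho(f^B)$ is essentially surjective, then $f$ lifts against $A\subset B$.
\end{lemma}

\begin{proof}
Let $a:A\to Q$ and $b:B\to R$ satisfy $fa=b|_A$. By essential surjectivity, there are a map $c:B\to Q$ and an invertible edge $\beta:b\to fc$ of $R^B$. By full faithfulness, there is an invertible edge $\alpha:a\to c|_A$ of $Q^A$ with $[f\alpha]=[\beta|_A]$.

We may assume that $f\alpha=\beta|_A$. Indeed, choose a 2-simplex of $R^A$ with $d_2=f\alpha$, $d_1=\beta|_A$ and $d_0$ degenerate. Since $f^A$ is an inner fibration, this lifts to a 2-simplex of $Q^A$ with $d_2=\alpha$ and $d_0$ degenerate, and we replace $\alpha$ by the face $d_1$ of the lift.

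Now $\alpha$ and $c$ define a map $(\Delta^1\times A)\cup(\{1\}\times B)\to Q$ over $\beta$. Since $\alpha$ and $\beta$ are invertible, so are their values at vertices, and (Q3) gives an extension $h:\Delta^1\times B\to Q$ over $\beta$. The restriction of $h$ to $\{0\}\times B$ extends $a$ and lies over $b$.
\end{proof}

Step (2) uses the retraction of the previous section.

\begin{prop}\label{posets}
An inner fibration $f$ which lifts against every inclusion of finite posets is a trivial fibration.
\end{prop}

\begin{proof}
We show by induction on $n$ that $f$ lifts against
\[K\star\del\Delta^n\subset K\star\Delta^n\]
for every finite poset $K$. The case $K=\emptyset$ is the proposition.

For $n\leq1$ this is an inclusion of finite posets. For $n\geq2$, Lemma \ref{retraction}(b) shows that it is a retract of the composite
\[K\star Y\ \subset\ K\star\Lambda^{n+1}_2\ \subset\ K\star\Delta^{n+1}.\]
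By Lemma \ref{retraction}(a), the first of these inclusions is a pushout of
\[(K\star\del\Delta^1)\star\del\Delta^{n-1}\subset(K\star\del\Delta^1)\star\Delta^{n-1}.\]
Since $K\star\del\Delta^1$ is again a finite poset, $f$ lifts against it by induction. By Lemma \ref{horns}, $f$ also lifts against the second inclusion, since $0<2<n+1$. Hence $f$ lifts against the composite and against its retract.
\end{proof}

\begin{proof}[Proof of Theorem \ref{whitehead}]
By (Q2), write $f=f'i$ with $i$ an equivalence and $f'$ an isofibration. By (Q1), $f'$ satisfies the same hypothesis as $f$. So $f'$ lifts against every inclusion of finite posets by Lemma \ref{lifting}, and is a trivial fibration by Proposition \ref{posets}. Thus $f'$ is an equivalence, and so is $f$.
\end{proof}

\begin{remark}
To see what the induction does, take $n=2$ and $K=\emptyset$. We are given edges $u:x\to y$, $v:y\to z$ and $w:x\to z$ of $Q$, and we want a 2-simplex with this boundary over a given 2-simplex of $R$. Lifting against an inclusion of four-element posets produces an edge $v':y\to z$ with 2-simplices witnessing $[v'][u]=[w]$ and $[v']=[v]$. Filling $\Lambda^3_2$ then exchanges $v'$ for $v$.
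\end{remark}

\begin{remark}
The proof uses only a few posets. Let $S_n$ be the join of $n$ copies of $\del\Delta^1$, which is McCord's model of the $(n-1)$-sphere \cite{mccord}. Let $D_n=S_{n-1}\star\Delta^1$, which has the same $2n$ elements and one more relation. For $n\geq1$, the induction reduces $\del\Delta^n\subset\Delta^n$ to $S_n\subset D_n$. Hence $f$ is an equivalence as soon as $\Ho(f)$ and all $\Ho(f^{D_n})$ are essentially surjective and all $\Ho(f^{S_n})$ are fully faithful.
\end{remark}

\section{The simplicial and 2-categorical embeddings}\label{section:embeddings}

For completeness, we condense Arlin's proofs of the other two theorems of \cite{arlin}. Nothing above depends on this section.

The objects of $\HO(Q)(J)$ are the maps $X:J\to Q$, and we write $Xu$ for restriction along a functor $u$. A pseudonatural transformation $F:\HO(Q)\to\HO(R)$ comes with natural isomorphisms $F_u:F(Xu)\iso F(X)u$, compatible with composition of functors and with natural transformations. It is \emph{strict} if these are identities. A modification $F\to G$ is a family of morphisms $F(X)\to G(X)$ that is natural in $X$ and commutes with the $F_u$ and $G_u$.

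Let $\iota:i_0\Rightarrow i_1$ be the natural transformation between the two inclusions $J\to J\times[1]$. Every morphism of $\HO(Q)(J)$ is the class $[H]$ of a map $H:J\times[1]\to Q$, and $[H]$ is the component of $\iota^*$ at $H$. Compatibility of $F$ with $\iota$ therefore says that
\begin{equation}\label{arrows}
F_{i_1}\circ F([H])=[F(H)]\circ F_{i_0}.
\end{equation}

\begin{thm}[\cite{arlin}]\label{strict}
For either choice of $\twocat{Dia}$, every strict transformation $F:\HO(Q)\to\HO(R)$ equals $\HO(f)$ for a unique map $f:Q\to R$.
\end{thm}

\begin{proof}
The objects of $\HO(Q)([n])$ are the $n$-simplices of $Q$. So the action of $F$ on these objects is a simplicial map $f$, which is the only candidate. For $X:J\to Q$ and any simplex $\sigma:[n]\to J$, we have $F(X)\sigma=F(X\sigma)=fX\sigma$. Thus $F(X)=fX$, and \eqref{arrows} gives $F([H])=[fH]$.
\end{proof}

In the simplicial enrichment of Muro and Raptis \cite{MR}, an $n$-simplex from $\HO(Q)$ to $\HO(R)$ is a strict transformation into $\HO(R)([n]\times-)\iso\HO(R^{\Delta^n})$. Applying Theorem \ref{strict} with target $R^{\Delta^n}$ shows that $\HO$ is simplicially fully faithful.

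For the last theorem, let $CS$ be the category of simplices of a small simplicial set $S$. Let $p_S:CS\to S$ be the last-vertex map, which is natural in $S$. It sends the set $W_S$ of morphisms preserving last vertices to degenerate edges. We use the following form of Joyal's delocalization theorem.

\begin{thm}[{\cite[Theorem 1.3]{stevenson}}]\label{delocalization}
For every quasicategory $R$, the functor $p_S^*:\Ho(R^S)\to\Ho(R^{CS})$ is fully faithful. Its essential image consists of the diagrams sending $W_S$ to invertible edges.
\end{thm}

\begin{thm}[\cite{arlin}]
If $\twocat{Dia}=\twocat{Cat}$ and $Q$ is small, then $\HO:\Ho(R^Q)\to\twocat{PDER}(\HO(Q),\HO(R))$ is an equivalence of categories.
\end{thm}

\begin{proof}
Write $p=p_Q$, an object of $\HO(Q)(CQ)$. For a pseudonatural $F$ and a diagram $X:J\to Q$, the structure isomorphisms of $F$ give
\[\theta^F_X:\ F(X)p_J\iso F(Xp_J)=F(p\,CX)\iso F(p)\,CX.\]
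Given a second transformation $G$ and a morphism $t:F(p)\to G(p)$, Theorem \ref{delocalization} gives unique morphisms $\hat t_X:F(X)\to G(X)$ such that
\[\theta^G_X\circ(\hat t_X\,p_J)=(t\,CX)\circ\theta^F_X.\]
These are invertible if $t$ is.

We check that $\hat t$ is a modification. For $u:K\to J$ we have $up_K=p_J\,Cu$, so compatibility with composition gives $\theta^F_{Xu}=(\theta^F_X\,Cu)\circ(F_u\,p_K)$, and likewise for $G$. Therefore the equation
\[(\hat t_X\,u)\circ F_u=G_u\circ\hat t_{Xu}\]
holds after restriction along $p_K$, and so it holds by Theorem \ref{delocalization}. By this equation for $u=i_0,i_1$ and by \eqref{arrows}, the naturality square of $\hat t$ at $[H]$ is isomorphic to the naturality square of $\iota^*$ at $\hat t_H$, which commutes.

Any modification $\Xi$ commutes with the isomorphisms $\theta$, so it equals $\hat t$ for $t=\Xi_p$. Thus evaluation at $p$ is injective on modifications. The composite of $\HO$ with this evaluation is the fully faithful functor $p^*$, so $\HO$ is fully faithful.

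Finally, let $F$ be pseudonatural and let $w:[1]\to CQ$ lie in $W_Q$. By $F_w$ and \eqref{arrows}, the arrow $[F(p)w]$ of $\Ho(R)$ is isomorphic to $F([pw])$, which is an identity. Theorem \ref{delocalization} now gives a map $f:Q\to R$ and an isomorphism $t:fp\iso F(p)$. Then $\hat t$ is an isomorphism $\HO(f)\iso F$.
\end{proof}

\end{document}
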